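\documentclass[preprint,numbers,sort&compress]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\begin{document}

\begin{frontmatter}
\title{Almost everywhere convergence and attracting cycles of the Newton-Raphson method in the generalized H\'enon-Heiles system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the Newton-Raphson basins of the equilibrium points of the generalized H\'enon-Heiles system (GHH), with perturbation parameter $\delta$. For $\delta=0$ we prove that the iteration converges from almost every initial condition, and that the same holds for all nearby pairs of quadratic equations. This establishes a full-measure conjecture of De Leo for an open set of planar systems. At $\delta=0$ the number of iterations has an exponential tail and the basin boundary has box dimension less than 2. For small $\delta$, the non-converging area in a bounded window is at most a power of $\delta$. In the opposite direction, attracting cycles of every period $m\ge2$ exist on intervals of $\delta$ that accumulate at the critical value 4 from below, where computations had suggested that convergence is only delayed. The number and the stability of the equilibria are determined for all $\delta\ge0$.
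\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{intro}

The equilibria of a Hamiltonian system with two degrees of freedom and potential $U$ are the solutions of $U_x=U_y=0$, and they are usually located by the Newton-Raphson method. Near a non-degenerate solution the method converges quadratically. For an arbitrary starting point, one wants to know whether it converges at all, and after how many steps.

The starting points that lead to a given equilibrium form its basin of convergence. Such basins have been charted numerically for many systems, for example Hill's problem \cite{D10} and the restricted three-body problem \cite{Z16}. A grid cannot decide whether the basins fill the plane up to zero area. In one variable, Barna \cite{B53} proved almost everywhere convergence for polynomials whose roots are real and simple, while other polynomials can have attracting cycles \cite{CGS83}. De Leo \cite{DLa,DLb} conjectured that the basins also have full measure for polynomial maps of the plane with the maximal number of real roots. He proved this for generic systems in which one equation is linear, and tested pairs of quadratic equations numerically. The complex dynamics of such pairs was studied by Hubbard and Papadopol \cite{HP08} and by Roeder \cite{R05}.

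The H\'enon-Heiles potential \cite{HH64} was extended to fifth order in \cite{DRZ18}. Zotos, Ria\~no-Doncel and Dubeibe \cite{ZRD18} computed the equilibria, the basins and the basin entropy of this extension for $0\le\delta\le10$. They found critical values near $0.7683$ and at $4$, and reported that just below these values the apparently non-converging points do converge after many iterations. A numerical study of a seventh-order extension \cite{ZDR20} fitted exponential tails to the histograms of iteration numbers.

Here we prove almost everywhere convergence at $\delta=0$, with quantitative bounds that extend to small $\delta$, and we prove that it fails for values of $\delta$ arbitrarily close to 4. To our knowledge, Theorems \ref{ae} and \ref{open} are the first results of Barna's type for planar quadratic systems that do not reduce to one variable. We use the method of Lyapunov densities, due to Rantzer \cite{Ra01} and, for maps, to Vaidya and Mehta \cite{VM08}. The main new step is the construction of an explicit density.

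Section \ref{mod} fixes the notation, and Section \ref{param} classifies the equilibria. The convergence and non-convergence theorems are in Section \ref{res}. Section \ref{bas} deals with the basin entropy, and Section \ref{conc} lists the conclusions.

\section{The dynamical system and its Newton-Raphson map}
\label{mod}

The GHH has the Hamiltonian $\frac12(\dot x^2+\dot y^2)+U$, where $\delta\ge0$ and
\begin{equation}
U=\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3+\delta\left[x^4y+x^2y^3-y^5-(x^2+y^2)^2\right].
\label{pot}
\end{equation}
Differentiation gives\footnote{The formulas for $U_y$ and $U_{yy}$ in \cite{ZRD18} contain misprints. The critical values reported there agree with the derivatives of (\ref{pot}).}
\begin{align*}
U_x&=x\left[1+2y+4\delta x^2(y-1)+2\delta y^2(y-2)\right],\\
U_y&=y-y^2+x^2+\delta\left[x^4+x^2y(3y-4)-y^3(5y+4)\right].
\end{align*}
We identify $(x,y)$ with $z=y+ix$. The Newton-Raphson map is
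\[
N_\delta(z)=z-(D^2U(z))^{-1}\nabla U(z).
\]
An initial condition is \emph{converging} if all its iterates are defined and tend to an equilibrium. All statements refer to exact arithmetic. The letter $C$ denotes positive constants, which may change from line to line.

\section{Dependence of the equilibrium points on the perturbation parameter}
\label{param}

Put $u_0=(\sqrt{461}-21)/10$, $u_1=(\sqrt{29}-5)/2$ and
\[
\Delta(u)=\frac{4u(1+u)^4}{(1-5u-u^2)(5u^2+21u-1)^2}.
\]

\begin{theorem}
\label{eq}
Let $\delta_c=\Delta(u_c)$, where $u_c$ is the unique root in $(u_0,u_1)$ of
\[
5u^5+4u^4-39u^3+277u^2-26u-1 .
\]
Then $0.768313<\delta_c<0.768315$. The GHH has exactly $4$, $6$, $8$, $9$ and $10$ equilibria for $0\le\delta<\delta_c$, $\delta=\delta_c$, $\delta_c<\delta<4$, $\delta=4$ and $\delta>4$, respectively. The origin is Lyapunov stable, and every other equilibrium is unstable.
\end{theorem}

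\begin{proof}
For $\delta=0$ the equilibria are $z=0$, which is a minimum of $U$, and the cube roots of unity, which are saddles. Let $\delta>0$.

On the axis $x=0$ the equilibria are the origin and the solutions of $\delta y^2(4+5y)=1-y$. Exactly one solution is positive, and negative solutions lie in $(-4/5,0)$. The function $y^2(4+5y)/(1-y)$ has derivative $y(1+2y)(8-5y)/(1-y)^2$. On that interval it therefore rises from $0$ to $1/4$ and falls back to $0$. So there are $0$, $1$ or $2$ negative solutions for $\delta<4$, $\delta=4$ or $\delta>4$.

Off the axis we have $y\ne0$, because $U_y(x,0)>0$. With $\xi=x^2/y^2$ the equations become
\begin{align*}
1+2y&=\delta y^2\left[4\xi+4-(4\xi+2)y\right],\\
1+(\xi-1)y&=\delta y^2\left[4\xi+4+(5-3\xi-\xi^2)y\right].
\end{align*}
Put $u=\xi-3>-3$. Subtracting the equations gives $u=\delta y^2(1-5u-u^2)$, which forces $0<u<u_1$. After eliminating $\delta y^2$ from the first equation, we see that the system is equivalent to
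\[
y=\frac{5u^2+21u-1}{2(1+u)^2},\qquad x=\pm y\sqrt{3+u},\qquad \delta=\Delta(u).
\]
On $(0,u_0)$ the function $\Delta$ increases from $0$ to $\infty$. On $(u_0,u_1)$ it tends to $\infty$ at both ends, and
\[
(\log\Delta)''>\frac{1}{(u_1-u)^2}+\frac{2}{(u-u_0)^2}-\frac1{u^2}-4>\frac{8}{(u_1-u_0)^2}-4>370 .
\]
Thus $\Delta$ has a single critical point there, which is a minimum. Clearing denominators in $(\log\Delta)'=0$ gives the quintic. We have $\Delta(1/8)=209952/273263$ and $0<(\log\Delta)'(1/8)<0.036$. Hence $0\le\log(\Delta(1/8)/\delta_c)<0.036^2/740$, which gives the bounds on $\delta_c$. The count follows.

The origin is a strict minimum of $U$, so it is stable. At every other equilibrium the Hessian has a negative diagonal entry:
\begin{itemize}
\item if $x=0$ and $y>0$, then $U_{yy}=-y(1+8\delta y+15\delta y^2)<0$;
\item if $x=0$ and $y<0$, then $U_{xx}=y(8y+19)/(4+5y)<0$;
\item if $x\ne0$ and $y<1$, then $U_{xx}=8\delta x^2(y-1)<0$;
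\item if $x\ne0$ and $y\ge1$, then $U_{yy}=1-2y+\delta y^2[(6\xi-20)y-4\xi-12]<0$, because $\xi<10/3$.
\end{itemize}
So the linearized flow has a positive eigenvalue, and the equilibrium is unstable.
\end{proof}

\section{The basins of convergence}
\label{res}

\subsection{Case I: The classical system}
\label{ss1}

\begin{theorem}
\label{ae}
For $\delta=0$, Lebesgue almost every initial condition converges to one of the four equilibria.
\end{theorem}

Write $N=N_0$ and $F(z)=z^2-\bar z=-U_y+iU_x$. We use the affine coordinates
\[
Z_1=\frac{1-4y}{3},\qquad Z_{2,3}=\frac{1+2y\mp2\sqrt3\,x}{3},\qquad Z_1+Z_2+Z_3=1 .
\]
They are barycentric coordinates for the triangle whose vertices are the midpoints between the saddles. Since $Z_3^2-Z_2^2=\frac{8\sqrt3}{9}U_x$ and $Z_2^2+Z_3^2-2Z_1^2=\frac83U_y$, the equilibrium equations read $Z_1^2=Z_2^2=Z_3^2$. Define
\[
e(z)=\sum_{i<j}Z_iZ_j=\frac{1-\sum Z_i^2}{2}=\frac{1-4|z|^2}{3},\qquad p(z)=Z_1Z_2Z_3,\qquad \tau=\frac pe .
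\]
The Hessian determinant of $U$ is $3e$, so $N$ is defined off the circle $e=0$.

Call $z$ \emph{regular} if $e(z)p(z)\ne0$. For regular $z$, let $z'$ be the point with coordinates $Z_i'=\tau/Z_i$, and write $e'=e(z')$. This point is the classical isogonal conjugate of $z$. The next lemma says that a Newton step moves $z$ to the midpoint of $z$ and $z'$. The symmetry of the preimages of a point about that point also appears in \cite{HP08}.

\begin{lemma}
\label{alg}
Let $z$ be regular, and let $w=N(z)$ have coordinates $W_i$. Then $W_i=(Z_i+Z_i')/2$, $\tau=ee'$, and $N^{-1}(w)=\{z,z'\}=\{w\pm\sqrt{F(w)}\}$. Moreover,
\begin{gather}
4e(w)=1+e+e'-3\tau,\qquad 8p(w)=(e+e')(1+\tau)-4\tau,\label{ep}\\
|\det DN(z)|=\frac{K(w)}{|e|},\qquad K(w):=\frac43|F(w)|=\frac{1-e-e'-3\tau}{4}.\label{jac}
\end{gather}
\end{lemma}

\begin{proof}
Linearizing $Z_1^2=Z_2^2=Z_3^2$ shows that $2Z_iW_i-Z_i^2$ does not depend on $i$. The condition $\sum W_i=1$ identifies the common value as $\tau$. Direct calculation gives $e'=p/e^2$, $p(z')=p^2/e^3$ and $(z')'=z$. Hence $\tau=ee'$ and $N(z')=w$.

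The first formula in (\ref{ep}) follows from $4\sum W_i^2=2-2e-2e'+6\tau$. For the second, expand $8p(w)=p^{-1}\prod(Z_i^2+\tau)$, using $\sum_{i<j}Z_i^2Z_j^2=e^2-2p$ and $p=\tau e$.

By Taylor's formula, the Newton equation $F(z)+DF(z)(w-z)=0$ is equivalent to $(z-w)^2=F(w)$. This gives the preimages. Differentiating it gives $2(z-w)\,dz=2z\,dw-d\bar w$, so that $|\det DN|=4|F(w)|/|4|z|^2-1|$. Finally,
\[
\tfrac83|F(w)|=\tfrac83|z-w|^2=\tfrac14\sum(Z_i-Z_i')^2=\tfrac12(1-e-e'-3\tau).\qedhere
\]
\end{proof}

In particular, preimages of null sets are null, so almost every orbit consists of regular points. The regular points form four regions:
\begin{center}
\begin{tabular}{ccc}
region & number of negative $Z_i$ & signs of $(e,e')$\\ \hline
$\cM$ & 0 & $(+,+)$\\
$\cA$ & 1 & $(-,-)$\\
$\cC$ & 1 & $(+,-)$\\
$\cB$ & 2 & $(-,+)$
\end{tabular}
\end{center}
The involution $z\mapsto z'$ preserves $\cM$ and $\cA$ and exchanges $\cB$ with $\cC$. On $\cM\cup\cA$ we have $\tau>0$, so a Newton step preserves the sign of each coordinate. Set
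\begin{gather*}
\cA^\sharp=\{z\in\cA:N(z)\in\cA\},\qquad \cA^\flat=\{z\in\cA:N(z)\in\cC\},\\
G=\cM\cup\cA^\sharp,\qquad Y=\cB\cup\cC\cup\cA^\flat .
\end{gather*}
Up to a null set, $G$ and $Y$ partition the plane. We first show that $G$ is a trap, with the help of the closed set
\[
H=\{z\in\cM: e\ge\tfrac14,\ p\ge\tfrac1{36}\}\cup\{z\in\cA: e\le-\tfrac25,\ \tau\ge\tfrac12\}.
\]
The four equilibria lie in its interior.

\begin{lemma}
\label{trap}
We have $N(G)\subset G$, $N(H)\subset H\subset G$ and $N^2(G)\subset H$. The point $z'$ stays bounded for $z\in H$. Every point of $G$ is converging.
\end{lemma}

\begin{proof}
In $\cM$ we have $0<e,e'\le1/3$, so $4e(w)=1+e+e'(1-3e)>1$. If also $e\ge1/4$, then
\[
8p(w)\ge e+e'(1-4e)\ge(1-e)/3\ge2/9 .
\]
This proves the inclusions for $\cM$.

In $\cA$ put $\Sigma=-e-e'\ge2\sqrt\tau$. By (\ref{ep}), $-4e(w)=\Sigma+3\tau-1$. If $w\in\cA$, then
\[
\tau(w)=\frac{\Sigma(1+\tau)+4\tau}{2(\Sigma+3\tau-1)}>\frac12 .
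\]
If $\tau\ge1/2$, then $-4e(w)\ge\sqrt2+1/2>8/5$, so $w\in\cA$ and hence $w\in H$. This proves the remaining inclusions.

On $H\cap\cA$ we have $|Z_i'|=|Z_jZ_k|/|e|\le(\frac12+|e|)/|e|\le9/4$, where $\{i,j,k\}=\{1,2,3\}$. Since $N(z)=(z+z')/2$, all orbits in $H$ are bounded.

Let $h=\max|Z_i|/\min|Z_i|$. For $\tau>0$ and $f(t)=t+\tau/t$, the function $f(t)/t$ decreases and $tf(t)$ increases on $t>0$. Hence $h(N(z))<h(z)$ on $H$, except at the equilibria. The maps $N$ and $h$ are continuous on $H$, so every limit point of an orbit in $H$ is an equilibrium. The equilibria are attracting, so the orbit converges.
\end{proof}

It remains to show that almost every orbit leaves $Y$. By (\ref{jac}), a density $f$ is transported by $N$ to
\begin{equation}
\cT f(w)=\frac{1}{K(w)}\sum_{z=w\pm\sqrt{F(w)}}f(z)\,|e(z)|,
\label{tr}
\end{equation}
in the sense that $\int f\cdot(\varphi\circ N)=\int(\cT f)\varphi$ for $f,\varphi\ge0$. Since $G$ is invariant, almost every point of $Y$ has all its preimages in $Y$. Define
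\[
\rho=(\max|Z_i|)^{-3}\ \text{ on }\cB,\qquad \rho=\tfrac43\ \text{ on }\cC,\qquad \rho=\tfrac35\ \text{ on }\cA^\flat .
\]

\begin{lemma}
\label{key}
The sets $\cC$ and $\cA^\flat$ are bounded, and $\cT\rho\le\frac9{10}\rho$ almost everywhere on $Y$.
\end{lemma}

\begin{proof}
The set $\cC$ lies in the disc $e>0$. On $\cA^\flat$ the inequality $e(w)>0$ reads $\Sigma+3\tau<1$. This gives $|e|<1$, so $\cA^\flat$ is bounded.

Let $w\in Y$ have regular preimages $z,z'$. Either both lie in $\cA^\flat$, or one lies in $\cB$ and the other in $\cC$. In the first case $w\in\cC$ and $4K=1+\Sigma-3\tau>2\Sigma$. Hence
\[
\cT\rho(w)=\frac{3\Sigma}{5K}<\frac65=\frac9{10}\rho(w).
\]

In the second case, permute the coordinates so that $Z=(s,-\alpha,-\beta)$, with $\alpha,\beta>0$ and $s=1+\alpha+\beta$. Put
\[
D=-e=s(s-1)-\alpha\beta,\qquad d=e'=s\alpha\beta/D^2 .
\]
From $\alpha\beta\le(s-1)^2/4$ we obtain
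\begin{equation}
\frac{(s-1)(3s+1)}4\le D\le s(s-1),\qquad \frac{\alpha\beta}{D}<\frac13,\qquad d\le\frac{4s}{(3s+1)^2}\le\frac14 .
\label{bd}
\end{equation}
Lemma \ref{alg} gives
\begin{equation}
W_1=\frac12\Big(s-\frac{\alpha\beta}D\Big)>0,\qquad
\cT\rho(w)=\frac{4\,(D/s^3+4d/3)}{1+D+(3D-1)d}.
\label{form}
\end{equation}
There are three possibilities for $w$.

(a) Let $w\in\cB$. Then $W_1$ is the only positive coordinate, and $1<W_1=\max|W_i|<s/2$. Thus $s>2$, $3D>1$ and $\rho(w)>8/s^3$. By (\ref{bd}),
\[
\frac{ds^3}{1+D}\le\frac{16s^4}{(3s+1)^2(3s^2-2s+3)}=\frac{16s^4}{27s^4+18s^2+16s+3}<\frac{16}{27}.
\]
Therefore
\[
\frac{\cT\rho(w)}{\rho(w)}<\frac{D+4ds^3/3}{2(1+D)}<\frac12\Big(1+\frac{64}{81}\Big)<\frac9{10}.
\]

(b) Let $w\in\cC$. Then $W_1<1$, so $s<7/3$ and $Dd=s\alpha\beta/D<1$. By (\ref{ep}), the inequality $p(w)<0$ reads $(D-d)(1-Dd)>4Dd$. Hence $D-d>4Dd$, that is,
\[
d<d_0:=\frac{D}{1+4D}.
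\]
Also $s^3\ge1+3s(s-1)\ge1+3D$, so $D/s^3\le\frac43d_0$. Thus
\[
\cT\rho(w)\le\frac{16}3\cdot\frac{d_0+d}{1+D+(3D-1)d}.
\]
The right-hand side increases with $d$, because $1+D>(3D-1)d_0$. Setting $d=d_0$ and using $1+7D^2>5D$, we get
\[
\cT\rho(w)\le\frac{32}{3}\cdot\frac{D}{1+4D+7D^2}<\frac{32}{27}<\frac65=\frac9{10}\rho(w).
\]

(c) Let $w\in\cA^\flat$. The inequality $e(w)<0$ reads $D>(1+d)/(1-3d)$. So the denominator in (\ref{form}) exceeds $(2+6d^2)/(1-3d)$. Since $4D/s^3\le4(s-1)/s^2\le1$,
\[
\cT\rho(w)<\frac{1+\frac73d-16d^2}{2+6d^2}<\frac{27}{50}=\frac9{10}\rho(w).
\]
The second inequality is equivalent to $\frac{481}{25}d^2-\frac73d+\frac2{25}>0$. It holds because the discriminant $\frac{49}9-\frac{3848}{625}$ is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ae}]
The density $\rho$ is positive and integrable on $Y$. Let $Y_n$ be the set of points of $Y$ whose first $n$ iterates lie in $Y$. By Lemma \ref{key},
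\[
\int_{Y_n}\rho=\int_Y\cT^n\rho\le\Big(\frac9{10}\Big)^n\int_Y\rho .
\]
So almost every orbit enters $G$, where it converges by Lemma \ref{trap}.
\end{proof}

\subsection{Case II: Small perturbations}
\label{ss2}

Let $L_1,\dots,L_4$ be the equilibria at $\delta=0$, and $L_i(\delta)$ their continuations. Let $\Omega$ be the union of the open discs of radius $r_0$ about the $L_i$. We take $r_0$ so small that:
\begin{itemize}
\item $\Omega\subset H$ and $N(\overline\Omega)\subset\Omega$;
\item $N^{-1}(\Omega)$ is bounded and at a positive distance from the circle $e=0$ (recall that $z=w\pm\sqrt{F(w)}$);
\item for all small $\delta$, an orbit of $N_\delta$ that starts within $2r_0$ of $L_i$ is within $2^{-2^k}$ of $L_i(\delta)$ after $k$ steps.
\end{itemize}
Let $X=\mathbb C\setminus\Omega$ and $V(z)=(1+|z|^2)^{1/2}$. Let $\nu(z)$ be the first time at which the $N$-orbit of $z$ enters $\Omega$. Preimages of points of $X$ lie in $X$.

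For $w=N(z)\in X$ we have $K(w)\ge V(w)^2/C$. We also have $|e(z)|V(w)\le CV(z)^3$, because $eN$ is a cubic polynomial. Hence there is $C_0\ge1$ such that
\begin{equation}
\cT(V^{-3})\le C_0V^{-3}\quad\text{on }X .
\label{crude}
\end{equation}

\begin{lemma}
\label{glob}
There is a measurable function $\sigma$ on $X$ such that $V^{-3}/C\le\sigma\le CV^{-3}$ and $\cT\sigma\le\frac9{10}\sigma$ almost everywhere.
\end{lemma}

\begin{proof}
By Lemma \ref{trap}, a distant point $w\in H$ has at most one preimage $z$ in $H$, and $z=2w+O(1)$. As $w\to\infty$, this preimage contributes $(\frac12+o(1))V(w)^{-3}$ to $\cT(V^{-3})(w)$. By compactness, $\nu$ is bounded on bounded subsets of $H$. So there is $n_0$ such that the contribution is at most $\frac35V(w)^{-3}$ whenever $\nu(w)\ge n_0$. On $H\cap X$ put
\[
\sigma_H=V^{-3}(2C_0)^{\max(n_0-\nu,\,0)} .
\]
Preimages of $w\in X$ have entry time $\nu(w)+1$. Together with (\ref{crude}), this shows that the preimages in $H$ contribute at most $\frac35\sigma_H(w)$ to $\cT\sigma_H(w)$, for every $w\in H\cap X$.

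Let $G_1=G\setminus(H\cup N(G))$ and $G_2=N(G)\setminus H$. Up to null sets, the preimages of $G_1$ lie in $Y$, and those of $G_2$ lie in $Y\cup G_1$. Define $\sigma$ to be $\rho$ on $Y$, $a_1V^{-3}$ on $G_1$, $a_2V^{-3}$ on $G_2$, and $a_3\sigma_H$ on $H\cap X$. All four pieces are comparable with $V^{-3}$. On $Y$ the required inequality is Lemma \ref{key}. By (\ref{crude}), it holds on the other pieces if $a_1$, $a_2$ and $a_3$ are chosen large in this order.
\end{proof}

We first perturb within the class of quadratic equations. This includes all cubic potentials close to the classical one.

\begin{theorem}
\label{open}
Consider a pair of real quadratic equations whose coefficients are sufficiently close to those of $x+2xy=0$, $y+x^2-y^2=0$. Then the Newton-Raphson method converges from almost every initial condition to one of the four real solutions.
\end{theorem}

\begin{proof}
The method is invariant under affine changes of the unknowns and linear changes of the equations. The quadratic parts of the two equations span the space of trace-free forms for some Euclidean structure close to the standard one. So we may write the system as $z^2+b_1z+b_2\bar z+b_3=0$, with $(b_1,b_2,b_3)$ close to $(0,-1,0)$. A translation and a complex rescaling reduce it to $F(z)-\zeta=0$, with $\zeta\in\mathbb C$ small.

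For small $\zeta$ the Newton map of this system sends $\Omega$ into itself, and all orbits in $\Omega$ converge. Its transfer operator $\cT_\zeta$ is given by (\ref{tr}), with $F-\zeta$ in place of $F$, also in $K$.

Let $\overline X$ be the closure of $X$ in the real projective plane, and put $S_\zeta\varphi=V^3\cT_\zeta(V^{-3}\varphi)$. This is a weighted sum of the values of $\varphi$ at two points $z_\pm$, where $z_++z_-=2w$ and $z_+z_-=\bar w+\zeta$. We claim that the points and the weights extend continuously to $w\in\overline X$, jointly with $\zeta$.

Let $w$ tend to a point at infinity. Then $z_+=2w+O(1)$ tends to the same point, and its weight tends to $1/2$. The other point is $z_-=\bar w/(2w)+o(1)$, and its weight is
\[
\frac{V(w)^2}{K(w)}\cdot\frac{\big(e(z_-)^2+|e(z_-)w|^2\big)^{1/2}}{V(z_-)^3}.
\]
By Cramer's rule $e(z_-)w$ is a polynomial in $z_-,\bar z_-,\zeta,\bar\zeta$, so this weight also has a limit. This proves the claim.

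It follows that $S_\zeta^n1(w)$ is continuous in $(w,\zeta)$ for every $n$. Lemma \ref{glob} gives $S_0^n1\le C(9/10)^n$ on $\overline X$. By compactness there is $n$ with $S_\zeta^n1\le1/2$ for all small $\zeta$. So the points that stay in $X$ for $kn$ steps have measure at most $C2^{-k}$ for the density $V^{-3}$. As before, the points whose orbit meets the circle $e=0$ form a null set.
\end{proof}

We now return to the quintic perturbation (\ref{pot}).

\begin{theorem}
\label{quant}
There is $\gamma>0$ with the following property. For every square $Q$ and all small $\varepsilon>0$, there is a set $Q_\varepsilon\subset Q$ with
\[
\operatorname{area}(Q\setminus Q_\varepsilon)\le C_Q\,\varepsilon^\gamma
\]
such that every $z\in Q_\varepsilon$ converges under $N_0$ to some $L_i$. If moreover $|\tilde z-z|\le\varepsilon$ and $0\le\delta\le\varepsilon$, then $\tilde z$ converges under $N_\delta$ to $L_i(\delta)$. It reaches any accuracy $\eta\le1/2$ in at most $\log(1/\varepsilon)+\log_2\log_2(1/\eta)+1$ iterations.
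\end{theorem}

\begin{proof}
\emph{One step.} Let $\psi=2V^2/|e|\ge1$. Then $V(N(z))\le C\psi(z)V(z)$, and the inverse Hessian at $\delta=0$ has norm at most $C\psi/V$. Put $E=|\tilde z-z|+\delta V(z)^3$ and suppose that $E\le1$. Passing from $(z,0)$ to $(\tilde z,\delta)$ changes the Hessian by $O(E)$ and the gradient by $O(VE)$, while the gradient itself is $O(V^2)$. Hence there is $C_1\ge1$ such that, if $E\le1/(C_1\psi(z))$, then $N_\delta(\tilde z)$ is defined and
\begin{equation}
|N_\delta(\tilde z)-N(z)|\le C_1\psi(z)^2E .
\label{step}
\end{equation}

\emph{A moment bound.} Since $\sigma V\psi|e|=2\sigma V^3$ is bounded, we have $\cT(\sigma V\psi)\le C/K\le C_2\sigma V$ on $X$. For $0<t<1$, H\"older's inequality and Lemma \ref{glob} give
\[
\cT(\sigma V^t\psi^t)\le(\cT\sigma)^{1-t}\big(\cT(\sigma V\psi)\big)^t\le\vartheta\,\sigma V^t,\qquad \vartheta=(9/10)^{1-t}C_2^t .
\]
Fix $t$ so small that $\vartheta<1$, and write $z_k=N^k(z)$. Iterating the inequality gives
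\[
\int_{\{\nu>n\}}\sigma V^t\prod_{k<n}\psi(z_k)^t\le\vartheta^n\int_X\sigma V^t\le C\vartheta^n .
\]
Let $\Psi(z)=\prod_{k<\nu(z)}\psi(z_k)$. Its last factor is bounded, by the choice of $r_0$. Therefore the integral of $\Psi^t$ over $Q\cap\{\nu=n+1\}$ is at most $C_Q\vartheta^n$.

Put $R=Vb^{\nu+1}\Psi$, with a constant $b\ge2$ so large that
\[
V(z_k)\le R\ \text{ and }\ \psi(z_k)\le R\quad(k<\nu),\qquad \prod_{k<\nu}2C_1\psi(z_k)^2\le R^2 .
\]
Choose $t'\in(0,t]$ with $b^{t'}\vartheta<1$. Then $R^{t'}$ is integrable over $Q$. Define
\[
Q_\varepsilon=\{z\in Q:\ \nu(z)<\infty,\ R(z)\le\varepsilon^{-1/7}\}.
\]
Markov's inequality gives the area bound with $\gamma=t'/7$.

\emph{Following the orbit.} Let $z\in Q_\varepsilon$, $\tilde z_k=N_\delta^k(\tilde z)$ and $E_k=|\tilde z_k-z_k|+\varepsilon R^3$. Then $E_0\le2\varepsilon R^3$. As long as (\ref{step}) applies, $E_{k+1}\le2C_1\psi(z_k)^2E_k$, and so $E_k\le2\varepsilon R^5$. For small $\varepsilon$ we have $2\varepsilon R^5\le\min(r_0,1/(C_1R))$. By induction, (\ref{step}) applies for all $k<\nu$, and $\tilde z_\nu$ lies within $2r_0$ of $L_i$. Finally, $2^\nu\le R$ gives $\nu\le\log(1/\varepsilon)$, and the convergence is quadratic from then on.
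\end{proof}

\subsection{Case III: Just below the second critical value}
\label{ss3}

\begin{theorem}
\label{cyc}
For every $m\ge2$ there is a non-empty open interval $I_m\subset(15/4,4)$ on which $N_\delta$ has an attracting cycle of minimal period $m$. These intervals tend to $4$ as $m\to\infty$. For $\delta\in I_m$ the non-converging initial conditions contain a non-empty open subset of the plane.
\end{theorem}

\begin{proof}
As is usual for Newton maps in one variable \cite{CGS83}, we make an inflection point periodic. We then control the transverse direction. Put
\[
g(y)=U_y(0,y)=y-y^2-\delta y^3(4+5y),\qquad a(y)=U_{xx}(0,y)=1+2y+2\delta y^2(y-2).
\]
Where $ag'\ne0$, the map $N_\delta$ acts on the axis $x=0$ by $n(y)=y-g(y)/g'(y)$. Expanding the Newton equations to first order in $x$ gives
\begin{equation}
DN_\delta(0,y)=\operatorname{diag}\left(\frac{a'(y)}{a(y)}\,(y-n(y)),\ \frac{g(y)g''(y)}{g'(y)^2}\right).
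\label{diag}
\end{equation}

\emph{The map on the axis.} Let $\lambda=4-\delta\in[0,1/4]$. The smaller zero of $g''$ is
\[
c=-\tfrac15-\sqrt{\tfrac1{25}-\tfrac1{30\delta}}\in(-0.378,-0.376),
\]
and $g''<0$ to its left. Since $g'(-1/2)=\lambda/2$ and $g'(-2/5)<0$, the function $g'$ has a unique zero $y_*<c$. It lies in $[-1/2,-2/5)$ and depends continuously on $\delta$.

At $\delta=4$ we have $g=y(1+2y)^2(1-5y)$ and $y_*=-1/2$. By concavity, $n$ then maps $(y_*,c]$ into itself.

For $\delta<4$ we have $g<0$ on $y<0$, by the proof of Theorem \ref{eq}. Then $n(y)<y$ on $(y_*,c]$, and $n(y)\to-\infty$ as $y\downarrow y_*$. On $(-\infty,y_*)$ the map $n$ increases from $-\infty$ to $\infty$. So there is a unique $y_\circ<y_*$ with $n(y_\circ)=c$, and it depends continuously on $\delta$.

For $y<y_*$, the inequality $n(y)<c$ is equivalent to $g(y)+g'(y)(c-y)>0$. At $y=-1/2$ this expression is less than $-3\lambda/16+\lambda/16<0$. At $y=-0.52$ it exceeds
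\[
-0.003-0.197\lambda+0.142\,(0.309+0.432\lambda)>0 .
\]
Hence $-0.52<y_\circ<-1/2$, and $\ell:=c-y_\circ<0.144$.

\emph{Closing the orbit.} Let $c_k=n^k(c)$. We construct $15/4=\bar\delta_0<\bar\delta_1<\dots<4$ such that, for every $k\ge1$:
\begin{itemize}
\item $c_0,\dots,c_{k-1}\in(y_*,c]$ for $\bar\delta_{k-1}<\delta\le4$;
\item $c_k<-0.52$ for $\delta$ slightly greater than $\bar\delta_{k-1}$.
\end{itemize}
At $\delta=15/4$ we have $g(c)<-0.094$ and $-0.624<g'(c)<0$, so $c_1<-0.52$. This settles $k=1$.

Suppose that the two properties hold for $k$. Then $c_k$ is continuous on $(\bar\delta_{k-1},4]$, and $c_k>y_*$ at $\delta=4$. Let $\bar\delta_k$ be the largest parameter at which $c_k=y_*$. As $\delta\downarrow\bar\delta_k$ we get $c_{k+1}\to-\infty$, which completes the induction.

The difference $c_k-y_\circ$ changes sign on $(\bar\delta_{k-1},\bar\delta_k)$, so it vanishes at some $\delta_k$ in this interval. At $\delta_k$, the points $c_0>c_1>\dots>c_k=y_\circ$ form a cycle of minimal period $k+1$.

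For fixed $\delta<4$, the step $g/g'$ has a positive lower bound on $(y_*,c]$, so the orbit of $c$ leaves that interval. It follows that $\bar\delta_k\to4$.

\emph{The multipliers.} Write $s=-y$. For $s\ge3/8$ and $\delta\ge15/4$,
\begin{align*}
-a&=2\delta s^2(2+s)-(1-2s)\ge0.9\cdot2\delta s^2(2+s),\\
0<a'&=2+2\delta s(4+3s)\le1.14\cdot2\delta s(4+3s).
\end{align*}
For $s\ge1/2$ the factor $0.9$ can be dropped. The ratio $(4+3s)/(s(2+s))$ is decreasing. Hence $a\ne0$ and $|a'/a|<7.3$ on the cycle, and $|a'/a|<5.1$ at $y_\circ$.

By (\ref{diag}), the multiplier along the axis is zero, because $g''(c)=0$. The $k$ steps from $c$ to $y_\circ$ have total length $\ell$, and the return step has length $\ell$. By the inequality of arithmetic and geometric means, the transverse multiplier has modulus at most
\[
5.1\,\ell\left(\frac{7.3\,\ell}{k}\right)^k<0.74\left(\frac{1.06}{k}\right)^k<1 .
\]
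So the cycle attracts an open subset of the plane. By the implicit function theorem it persists on an open interval $I_{k+1}\subset(\bar\delta_{k-1},\bar\delta_k)$.
\end{proof}

\section{Bounds on the basin entropy}
\label{bas}

Divide a square $Q$ into equal square cells of diameter $\varepsilon$. The basin entropy $S_b(\varepsilon,\delta)$ of Daza et al.\ \cite{DWGGS16} is the average over the cells of $\sum_jp_j\log(1/p_j)$, where $p_j$ is the fraction of the cell that has final state $j$. We count non-convergence as one additional state.

\begin{corollary}
\label{cor}
With $\gamma$ as in Theorem \ref{quant}, the following hold for every square $Q$.
\begin{enumerate}
\item For small $\varepsilon$ and $\delta$, we have $S_b(\varepsilon,\delta)\le C\max(\varepsilon,\delta)^\gamma$.
\item For small $\delta$, the non-converging part of $Q$ has area at most $C\delta^\gamma$.
\item At $\delta=0$, the non-converging set is the union of the basin boundaries. Its intersection with $Q$ has upper box dimension at most $2-\gamma$.
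\item At $\delta=0$, the points of $Q$ that need more than $n+\log_2\log_2(1/\eta)+1$ iterations to reach accuracy $\eta\le1/2$ have area at most $C\exp(-\gamma n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\varepsilon'=\max(\varepsilon,\delta)$. A cell that meets $Q_{\varepsilon'}$ has a single final state. The other cells lie in $Q\setminus Q_{\varepsilon'}$, and each has entropy at most $\log5$, by Theorem \ref{eq}. This proves the first claim. For the second and the fourth, apply Theorem \ref{quant} with $\varepsilon=\delta$ and with $\varepsilon=\exp(-n)$.

For the third claim, the basins are open and disjoint, and their union is dense by Theorem \ref{ae}. So the complement of this union is the union of their boundaries. Its $\varepsilon$-neighbourhood misses $Q_\varepsilon$, and therefore has area at most $C\varepsilon^\gamma$ within $Q$. Applying this to a slightly larger square gives the bound on the dimension.
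\end{proof}

\section{Discussion and conclusions}
\label{conc}

The earlier description of the Newton-Raphson basins of the GHH \cite{ZRD18} rested on finitely many initial conditions and parameter values. We have proved the following.
\begin{enumerate}
\item The number of equilibria changes only at $\delta=4$ and at one explicit algebraic number $\delta_c$, at which there are exactly six. For every $\delta\ge0$ the origin is the only stable equilibrium.
\item In the classical system, almost every initial condition converges. This persists for an open set of pairs of quadratic equations, for which the full-measure assertion of De Leo's conjecture therefore holds.
\item In the classical system, the number of iterations has an exponential tail, the basin boundary has box dimension less than 2, and the basin entropy decays at least as a power of the cell size.
\item For small $\delta>0$, the non-converging area in any bounded window is $O(\delta^\gamma)$.
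\item Almost everywhere convergence fails on infinitely many intervals of $\delta$ that accumulate at 4 from below. The delayed convergence seen in \cite{ZRD18} at sampled values is therefore not a general property of the parameters just below a critical value.
\end{enumerate}

We have not optimized $\gamma$. We do not know whether the non-converging area is exactly zero for small $\delta>0$, or whether attracting cycles also accumulate at $\delta_c$. It would also be of interest to extend the density of Lemma \ref{key} to all pairs of quadratic equations with four real solutions.

\end{document}
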